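\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bY}{\mathbf{Y}}
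\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{center}\textbf{FINITE GENERATION OF THETA RINGS OF $G$-BUNDLES\\ ON CURVES WITH PLANAR SINGULARITIES}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\textbf{Abstract.} For a group $G$ of type C, we show that the section ring of the determinant of cohomology on the stack of $G$-bundles is finitely generated for every reduced curve with planar singularities. In type A we prove the same when the singular points have multiplicity at most three. The bound on the embedding dimension is sharp: a single space curve singularity can destroy finite generation.\end{quote}

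\section{Introduction}

Let $C$ be a connected, reduced, projective curve over $\CC$ of arithmetic genus $g$, let $G$ be a simple, simply connected group, and let $V$ be a nontrivial representation of $G$. The stack $\Bun_G(C)$ carries the determinant of cohomology $\cD=\cD(V)$. Its fiber at a $G$-bundle with associated vector bundle $\cE$ is $\det H^0(\cE)^*\otimes\det H^1(\cE)$. We study the ring
$$A(C)=\bigoplus_{\ell\geq0}H^0(\Bun_G(C),\cD^\ell).$$
For smooth $C$, the variety $\Proj A(C)$ is the moduli space of semistable $G$-bundles \cite{knr}. For singular $C$ it is a canonical projective substitute for that space, provided that $A(C)$ is finitely generated.

When $C$ is stable, $A(C)$ is a Veronese subalgebra of the algebra of conformal blocks (\cite{bf}, \cite{bg}). In this case Belkale and Gibney proved finite generation for $\SL(r)$ in \cite{bg}, and Moon and Yoo added marked points in \cite{my}. Wilson \cite{wilson} proved it in types A and C, and identified $\Proj A(C)$ with a normalized moduli space of singular $G$-bundles. Recently Zhang and Zhou \cite{zz} treated all classical groups on stable pointed curves. All of these results concern nodal curves, and their proofs use factorization at the nodes. Belkale and Gibney ask, in the introduction of \cite{bg}, what happens for other singularities.

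Recall that a singularity is \emph{planar} if it has embedding dimension two. Our main result is the following.

\begin{theorem}\label{main} Suppose that all singularities of $C$ are planar, and that either
\begin{enumerate}
\item $G$ is of type C (this includes $\SL(2)$), or
\item $G$ is of type A and every point of $C$ has multiplicity at most three.
\end{enumerate}
Then $A(C)$ is finitely generated.\end{theorem}

\noindent Theorem 1.1 of \cite{wilson} is the case of stable curves. In type C we allow any multiplicity and any number of branches. In type A the hypothesis covers, among others, all simple (ADE) singularities. The proof also works in families.

\begin{theorem}\label{family} Let $\cC\to T$ be a flat projective family over a smooth variety, whose fibers $C_t$ satisfy the hypotheses of theorem \ref{main}, and let $p:\Bun_G(\cC/T)\to T$ be the projection. Then $\cA=\bigoplus_{\ell\geq0}p_*\cD^\ell$ is a finitely generated sheaf of algebras. For each closed point $t\in T$, restriction gives a finite surjection from $\Proj A(C_t)$ to the fiber of $\Proj\cA$ over $t$.\end{theorem}

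\noindent In type C, the conformal blocks compactification over $\overline{\cM}_g$ therefore extends to a projective family with irreducible fibers over the stack of all reduced curves with planar singularities. One cannot go on to embedding dimension three.

\begin{theorem}\label{counter} Let $c_1,\dots,c_9$ be distinct points of a smooth plane cubic $E$ such that $\cO_E(3)(-\sum c_i)$ has infinite order. Suppose that at some point $C$ is formally isomorphic to the union of the corresponding nine lines through the origin of $\CC^3$. If $G$ is not of type $E_8$, then $A(C)$ is not finitely generated.\end{theorem}

\noindent So, in type C, finite generation holds for all reduced curves of embedding dimension at most $e$ if and only if $e\leq2$. The same threshold governs the irreducibility of the compactified Jacobian (\cite{aik}, \cite{rego}).

As in \cite{bg} and \cite{wilson}, we extend sections to a normalized GIT parameter space of torsion-free sheaves. Those papers compute orders of poles by factorization, which is not available here. We show instead that the sheaves which are not locally free occur in codimension at least two (theorem \ref{codim}). For nodal curves, such symplectic sheaves were studied through explicit local models by Faltings \cite{faltings}. For a general planar curve we push forward to $\PP^1$, as in the spectral correspondence \cite{bnr}, and regard a sheaf as a section of a family of orbit closures. The codimension is then controlled by discrepancies, as it is for arc spaces \cite{emy}. Inversion of adjunction reduces the estimate to one nilpotent orbit closure, which depends on the singularity only through its multiplicity. Theorem \ref{counter} adapts the classical examples of Nagata \cite{nagata} and Zariski \cite{zariski}.

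We do not settle finite generation on all planar curves outside type C. Example \ref{excess} shows that our codimension estimate needs some bound on the multiplicity in type A, although we have no reason to think that three is the best one. We also make no claim of flatness in theorem \ref{family}.

\subsection{Organization of the paper}

Section \ref{background} collects definitions and the results that we quote. The codimension estimate is proved in section \ref{boundary}. In section \ref{git} we build an affine parameter space and describe its semistable points, and in section \ref{proofs} we deduce theorems \ref{main} and \ref{family}. Section \ref{space} proves theorem \ref{counter} and uses only section \ref{prelim}.

\section{Background}\label{background}

\subsection{Preliminaries}\label{prelim}

Let $\nu:\widetilde C\to C$ be the normalization. Pullback $\Bun_G(C)\to\Bun_G(\widetilde C)$ is smooth, surjective and of finite type, with irreducible fibers. So $\Bun_G(C)$ is smooth and irreducible (see also \cite{bf}), and its dimension is $(g-1)\dim G$. Only finitely many Harder--Narasimhan strata of $\Bun_G(\widetilde C)$ have codimension at most one. Hence:
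\begin{equation}\label{big}\text{some quasi-compact open substack of $\Bun_G(C)$ has complement of codimension $\geq2$.}\end{equation}
For a family over a variety $T$, a single quasi-compact open substack works in all fibers. To see this, stratify $T$ so that the normalizations vary in smooth families.

\begin{lemma}\label{basic} (i) If $F$ is a coherent sheaf of rank $\ell$ on every component of $C$, then the determinant of cohomology of $\cE\otimes F$ is isomorphic to $\cD^\ell$. If $\chi(F)=0$, it has a canonical section $\theta_F$.

(ii) Finite generation of $A(C)$ does not depend on $V$.\end{lemma}
\begin{proof} The sheaves $F$ and $\cO_C^\ell$ have a common subsheaf of finite colength, and $\det\cE|_q$ is trivial on $\Bun_G(C)$ for each $q\in C$. This gives the isomorphism in (i). The section $\theta_F$ is the determinant of the differential in a two-term complex of vector bundles computing the cohomology of $\cE\otimes F$.

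Taking $F=\nu_*\cO_{\widetilde C}$ shows that $\cD(V)$ comes from $\Bun_G(\widetilde C)$. By \cite{ls} it is therefore the $d_V$-th power of a fixed line bundle, where $d_V$ is the Dynkin index. Finally, a graded domain $R$ is finitely generated if and only if its $d$-th Veronese subring is. Indeed, if $s\neq0$ has degree congruent to $j$ modulo $d$, then multiplication by $s^{d-1}$ embeds $\bigoplus_iR_{j+id}$ in that subring.\end{proof}

\subsection{Singular $G$-bundles}

From here until the end of section \ref{proofs}, $C$ has planar singularities, $G$ is $\SL(V)$ or $\Sp(V)$, and $r=\dim V$. Put $k=r$ in type A and $k=2$ in type C. We regard $\SL(2)$ as being of type C. For the standard representation, Schmitt's honest singular $G$-bundles of degree zero (\cite{schmitt}, \cite{mcs}) take the following form.

\begin{definition} A \emph{singular $G$-bundle} is a torsion-free sheaf $\cE$ of rank $r$ on every component of $C$, with $\chi(\cE)=r\chi(\cO_C)$, together with a form $\tau:\Lambda^k\cE\to\cO_C$ which is nondegenerate at the generic points of $C$.\end{definition}

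These form an algebraic stack, locally of finite type. If $\cE$ is locally free, then $\tau$ is nondegenerate everywhere for degree reasons, and we have a $G$-bundle. Since $C$ is Gorenstein, every torsion-free sheaf $F$ of rank $\ell$ on all components satisfies
\begin{equation}\label{dual}\chi(F)+\chi(F^\vee)=2\ell\chi(\cO_C).\end{equation}
In type C it follows that $\tau$ always gives an isomorphism $\cE\to\cE^\vee$.

\subsection{Discrepancies}

Let $S$ be a normal variety with $K_S$ Cartier. The log discrepancy of a divisorial valuation $v$ centered on $S$ is $a(v)=1+v(\Omega)$, where $\Omega$ is a local generator of $K_S$. For a nonzero ideal $\fa$, the pair $(S,\fa^2)$ is \emph{klt} if $a(v)>2v(\fa)$ for all such $v$. This can be tested on a log resolution or on a smooth cover, and it is preserved by products of pairs.

\begin{lemma}\label{adjunction} Let $Z$ be a normal variety with $K_Z$ Cartier. Let $S\subset Z$ be an integral Cartier divisor which is smooth in codimension one, with normalization $\overline S$. Let $\fa\subset\cO_Z$ be an ideal such that $(\overline S,\fa^2\cO_{\overline S})$ is klt. Then every exceptional divisor $E$ over $Z$ with center in $S$ has discrepancy greater than $2\ord_E\fa$.\end{lemma}
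\begin{proof} We may assume that $Z$ is affine. Put $B=\frac23(D_1+D_2+D_3)$, where the $D_j$ are defined by general linear combinations of generators of $\fa$. Bertini's theorem on a log resolution shows that $(\overline S,B|_{\overline S})$ is klt. The different of $B$ is $B|_{\overline S}$, because $S$ is Cartier and smooth in codimension one. By inversion of adjunction (\cite{kollar}, theorem 4.9), $(Z,S+B)$ is plt near $S$. So the discrepancy of $E$ exceeds $\ord_ES+\ord_EB-1\geq2\ord_E\fa$.\end{proof}

\subsection{Instability flags}

A vector in a representation is \emph{unstable} if all homogeneous invariants of positive degree vanish on it, and \emph{semistable} otherwise.

\begin{theorem}[\cite{kempf}; \cite{rr}, proposition 1.12]\label{kempf} Let $\TT$ be a representation of $\SL(N)$, let $K\supseteq\CC$ be a field, and let $\varphi\in\TT\otimes K$ be nonzero and unstable. There is a one-parameter subgroup $\gamma$ over $K$ with the following properties.
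\begin{enumerate}
\item The smallest $\gamma$-weight $\mu$ of $\varphi$ is positive, and the parabolic subgroup of $\gamma$ is canonically attached to $\varphi$.
\item Some nonconstant homogeneous polynomial $J$ on the weight $\mu$ subspace is nonzero on the weight $\mu$ part of $\varphi$, and is semi-invariant under the centralizer of $\gamma$, with character proportional to the dual of $\gamma$ under the trace form.
\end{enumerate}
Up to conjugacy, $(\gamma,\mu)$ belongs to a finite set depending only on $\TT$.\end{theorem}

\section{Dimension of the boundary}\label{boundary}

\subsection{Overview}

The purpose of this section is to prove the following estimate.

\begin{theorem}\label{codim} Under the hypotheses of theorem \ref{main}, the singular $G$-bundles which are not locally free form a stack of dimension at most $\dim\Bun_G(C)-2$. In type C the dimension is at most $\dim\Bun_G(C)-3$.\end{theorem}

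We first prove a klt property of certain varieties of nilpotent operators. We transfer it to a family $Z\to\PP^1$ whose sections describe sheaves on $C$, and then count deformations of these sections on a resolution of $Z$. In type A we ignore $\tau$ until the last step, so we put
$$\Gamma=\GL(V)\ \text{ in type A},\qquad\Gamma=\Sp(V)\ \text{ in type C}.$$

The choices of $\tau$ in type A will be measured by an ideal. Let $\cB$ be a finite locally free $\cO$-algebra of rank $n$, and let $\cM$ be a locally free $\cB$-module of rank $r$. There is a canonical surjection
\begin{equation}\label{delta}\delta:\Lambda^n\Lambda^r\cM\longrightarrow\det(\Lambda^r_\cB\cM)\cong\det\cM\otimes(\det\cB)^{1-r},\end{equation}
where operations without a subscript are taken over $\cO$. The isomorphism holds because both sides equal $\mathrm{Nm}(\Lambda^r_\cB\cM)\otimes\det\cB$. Suppose now that the base is normal, and that $\cM$ is a vector bundle which is locally free over $\cB$ only outside a set of codimension at least two. Then $\delta$ extends over that set. We call the ideal generated by its coefficients the \emph{determinant ideal}.

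\subsection{Nilpotent operators}\label{nilp}

Let $M$ be a vector space of dimension $rn$, equipped in type C with a symplectic form $\omega$. Let $\cN=\cN_n$ be the reduced variety of operators $y$ on $M$ with $y^n=0$, required in type C to be self-adjoint. The operators which make $M$ free over $\CC[y]/(y^n)$ form one orbit $\cN^\circ$ of $\GL(M)$, respectively $\Sp(M)$.

This orbit is dense, and its complement has codimension at least two. In type A this is classical. In type C, the nilpotent orbits are those of the operators $y'\oplus(y')^t$ on a sum of two dual Lagrangians, and the orbit of such an operator has twice the dimension of the conjugacy class of $y'$ (\cite{kr}, \cite{ohta}). So the assertion follows from the one in type A.

The stabilizer $\Gamma(\CC[y]/(y^n))$ is unimodular, so $\cN^\circ$ has an invariant volume form $\Omega$. It trivializes the canonical sheaf of the normalization $\overline\cN$. Define an ideal $\fa$ on $\overline\cN$ as follows. In type A it is the determinant ideal. In type C it is generated by the functions on $\cN$ which vanish outside $\cN^\circ$.

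Let $\widetilde\cN$ be the variety of pairs $(F^\bullet,y)$, where $y\in\cN$ and $M=F^0\supset\dots\supset F^n=0$ is a flag with $yF^i\subseteq F^{i+1}$, whose quotients $M_i=F^i/F^{i+1}$ have dimension $r$. In type C we require $(F^i)^\perp=F^{n-i}$. This is a vector bundle over a flag variety. The map $\widetilde\cN\to\cN$ is a resolution, since $F^i=y^iM$ over $\cN^\circ$.

\begin{proposition}\label{kltC} In type C, the pair $(\overline\cN,\fa^2)$ is klt for every $n$.\end{proposition}
\begin{proof} Use $\omega$ to identify operators with bilinear forms. Then $\widetilde\cN$ is the bundle of alternating forms vanishing on $F^i\times F^j$ for $i+j\geq n-1$. The cotangent bundle of the flag variety is the bundle of symmetric forms with the same vanishing. These two bundles have filtrations with the same graded pieces, except that $\Lambda^2M_j^*$ in the first is replaced by $\Sym^2M_j^*$ in the second, for $2j\leq n-2$. The determinants of these pieces are $(\det M_j^*)^{r-1}$ and $(\det M_j^*)^{r+1}$. Hence, equivariantly,
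$$K_{\widetilde\cN}=\bigotimes_{2j\leq n-2}(\det M_j^*)^2.$$

The alternating form $\omega(y^{n-1-2j}\,\cdot,\cdot)$ on $F^j$ descends to $M_j$. Its Pfaffian $P_j$ is an invariant section of $\det M_j^*$ which does not vanish on $\cN^\circ$. Therefore $\Omega=\prod P_j^2$ up to a scalar. The $r\times r$ Pfaffians of $\omega(y^{n-1}\,\cdot,\cdot)$ vanish outside $\cN^\circ$, and on $\widetilde\cN$ they generate the ideal of $P_0$. As $\widetilde\cN$ is smooth, we obtain $a(v)>2v(P_0)\geq2v(\fa)$ for every $v$ when $n\geq2$. For $n=1$ the variety $\cN$ is a point.\end{proof}

\begin{proposition}\label{kltA} In type A, the pair $(\overline\cN,\fa^2)$ is klt for $n\leq3$.\end{proposition}
\begin{proof} Here $\widetilde\cN$ is the cotangent bundle of the flag variety, so $\Omega$ has no zeros or poles on it. Take $n=3$, and let $v$ be a divisorial valuation centered on $\widetilde\cN$. Over an open subset of the flag variety containing the image of the generic point of the center, split the flag and choose bases of the $M_i$. The blocks $y_1:M_0\to M_1$ and $y_2:M_1\to M_2$ of $y$ are then independent matrix coordinates. Let $\alpha_1\geq\dots\geq\alpha_r\geq0$ and $\beta_1\geq\dots\geq\beta_r\geq0$ be the valuations of their elementary divisors, with sums $|\alpha|$ and $|\beta|$.

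\emph{A lower bound for $a(v)$.} After general constant changes of the bases, each leading principal minor of $y_i$ has the least valuation among the minors of its size. Then $y_i=L_iD_iU_i$ over the valuation ring, with $L_i$ lower unipotent, $U_i$ upper unipotent and $D_i$ diagonal. The entries of $D_1$ have valuations $\alpha_r,\dots,\alpha_1$, in this order, and those of $D_2$ have valuations $\beta_r,\dots,\beta_1$. The factors give a smooth birational chart on which $v$ has a center. The Jacobian of $(L,D,U)\mapsto LDU$ is $\prod_jD_{jj}^{2(r-j)}$.

Let $h$ be the $(r,r)$ entry of $L_1^{-1}U_2^{-1}$. In the coordinates given by the entries of $L_1^{-1}$ and $U_2^{-1}$ it has the form $1+\sum_{j<r}l_ju_j$. So $h$ and the diagonal entries of $D_1,D_2$ define a divisor with simple normal crossings. Such a divisor is log canonical, which gives
\begin{equation}\label{lower}a(v)\geq\sum_{j=1}^r(2j-1)(\alpha_j+\beta_j)+v(h).\end{equation}

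\emph{An upper bound for $v(\fa)$.} Generically, the basis $e_1,\dots,e_r$ of $M_0$ is a basis of $M$ over $\cB=\CC[y]/(y^3)$. Put $e=e_1\wedge\dots\wedge e_r\in\Lambda^r_\cB M$. If $\xi_j\in\Lambda^rM$ maps to $c_jy^je$ modulo $y^{j+1}$, for $j=1,2$, then
$$\delta(e\wedge\xi_1\wedge\xi_2)=\pm c_1c_2\det(y_1)\det(y_2y_1).$$
Replacing one factor of $e$ by a basis vector of $M_1$ makes $c_1$ any entry of $y_1^{-1}$. Replacing one factor by a basis vector of $M_2$ makes $c_2$ any entry of $(y_2y_1)^{-1}$. Replacing two factors by basis vectors of $M_1$ makes $c_2$ any $2\times2$ minor of $y_1^{-1}$.

We can thus arrange $v(c_1)=-\alpha_1$, together with either $v(c_2)=-\alpha_1-\alpha_2$ or $v(c_2)\leq v(h)-\alpha_1-\beta_1$. The second option comes from
$$(y_2y_1)^{-1}=U_1^{-1}\,\big(D_1^{-1}L_1^{-1}U_2^{-1}D_2^{-1}\big)\,L_2^{-1}.$$
Adding the two resulting bounds for $v(\fa)$, we find
$$2v(\fa)\leq4|\alpha|-4\alpha_1-\alpha_2+2|\beta|-\beta_1+v(h).$$
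With (\ref{lower}) this yields $a(v)-2v(\fa)\geq\alpha_1+\beta_2$. If $\alpha_1=\beta_2=0$, then $y_1$ is invertible over the valuation ring and some entry of $(y_2y_1)^{-1}$ has valuation $-|\beta|$. In that case $v(\fa)=0<a(v)$.

For $n=2$ the same computations give $a(v)\geq\sum(2j-1)\alpha_j$ and $v(\fa)\leq|\alpha|-\alpha_1$. So $a(v)-2v(\fa)\geq\alpha_1$, and $v(\fa)=0$ if $\alpha_1=0$. The case $n=1$ is trivial.\end{proof}

\subsection{A family of orbit closures}

Let $\pi:C\to X=\PP^1$ be given by a general pencil in a sufficiently ample linear system. It is finite and flat, say of degree $n$. The local ring of a fiber at a point $p$ is $\CC[y]/(y^{n_p})$, where $n_p$ is the multiplicity of $p$ if $p$ is singular, and $n_p\leq2$ otherwise. This is where we need planarity. Put $\cB=\pi_*\cO_C$, $N=rn$ and $H=\GL(N)$.

Consider the $X$-scheme of $\cB$-module structures on $\cO^N$, supplemented in type C by a perfect alternating $\cB$-bilinear form with values in $\cB$. Let $Z^\circ$ be the open subscheme where the module is locally free of rank $r$ over $\cB$. It is the quotient of the frame bundle of $V\otimes\cB$ by the Weil restriction of $\Gamma$ along $\pi$. Hence it is smooth over $X$, and its fibers are $H$-orbits of dimension $N^2-n\dim\Gamma$. Since $\Gamma$ acts trivially on the determinant of its Lie algebra, there is an equivariant isomorphism
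\begin{equation}\label{can}K_{Z^\circ/X}\cong(\det\cB)^{\dim\Gamma}.\end{equation}

Let $Z$ be the normalization of the closure of $Z^\circ$. A point of the closure over $x\in X$ is a module $\bigoplus_{\pi(p)=x}M_p$ with $\dim M_p=rn_p$, as one sees from the traces of the idempotents. In type C, taking the coefficient of $y^{n_p-1}$ identifies the form on $M_p$ with a symplectic form for which $y$ is self-adjoint. So the reduced fiber of the closure is
\begin{equation}\label{fiber}H\times^L\prod_{\pi(p)=x}\cN_{n_p},\end{equation}
where $L=\prod\GL(M_p)$ or $L=\prod\Sp(M_p)$.

It follows that $Z=Z^\circ$ over the points where $\pi$ is \'etale, and that $Z\setminus Z^\circ$ has codimension at least two in each fiber $Z_x$. The divisor $Z_x$ is irreducible, generically reduced, and Cartier in a normal variety, so it is integral. Its normalization is that of (\ref{fiber}). By (\ref{can}), $K_Z$ is Cartier.

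Let $\fa\subset\cO_Z$ be the determinant ideal in type A, and the ideal of $Z\setminus Z^\circ$ in type C. Choose an $H$-equivariant projective resolution $\widetilde Z\to Z$ which is an isomorphism over $Z^\circ$ and on which $\fa$ becomes the ideal of a divisor $\Xi$. Put $\Delta=K_{\widetilde Z/Z}$.

\begin{proposition}\label{disc} Under the hypotheses of theorem \ref{main}, $\Delta\geq2\Xi+\Xi_{\mathrm{red}}$.\end{proposition}
\begin{proof} Pull $\fa$ back to the smooth cover $H\times\prod\overline\cN_{n_p}$ of the normalization of $Z_x$. The result contains the product of the ideals of section \ref{nilp}. In type A this holds because $\Lambda^r_\cB$ decomposes as a sum over the points $p$. In type C it holds because a function on (\ref{fiber}) vanishing outside the open orbit lifts locally to a section of $\fa$. By propositions \ref{kltC} and \ref{kltA}, lemma \ref{adjunction} applies to $S=Z_x$. Every component of $\Delta$ or $\Xi$ is exceptional and lies over a point of $X$, so the proposition follows.\end{proof}

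\subsection{Conclusion of the proof of theorem \ref{codim}}

Let $(\cE,\tau)$ be a singular $G$-bundle. The vector bundle $\pi_*\cE$, with its $\cB$-module structure and in type C its form, gives a section of $[Z^\circ/H]\to X$ over a dense open set. This section extends to the closure of $Z^\circ$. By properness it lifts uniquely to a section $\sigma:X\to[\widetilde Z/H]$. Since $\widetilde Z$ is smooth, $\sigma$ lies in the smooth locus of $\widetilde Z\to X$.

The deformations of $\sigma$ are governed by the complex
$$\big[\mathcal{E}nd(\pi_*\cE)\to\sigma^*T_{\widetilde Z/X}\big]$$
in degrees $-1$ and $0$. Its differential is generically surjective, because $H$ is transitive on the fibers of $Z^\circ$. So its first hypercohomology vanishes, and the dimension of the stack of sections at $\sigma$ is at most its Euler characteristic. By (\ref{can}) and Riemann--Roch, that number is
\begin{equation}\label{count}-(\deg\cB+n)\dim\Gamma-\sigma\cdot\Delta=(g-1)\dim\Gamma-\sigma\cdot\Delta.\end{equation}

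In type C, the stack of sections which generically lie in $Z^\circ$ maps to the stack of singular $G$-bundles. By the unique lifting above, this map is bijective on geometric points and on their automorphism groups. If $\cE$ is not locally free, then $\sigma$ meets $\Xi$, and $\sigma\cdot\Delta\geq3$ by proposition \ref{disc}. This proves the theorem in type C.

In type A we must also count the choices of $\tau$. Let $\cM$ be the universal module on $\widetilde Z$. The coefficients of $\delta$ are the Pl\"ucker coordinates of the quotient $\Lambda^r\cM\to\Lambda^r_\cB\cM$ over $Z^\circ$, and on $\widetilde Z$ they generate an invertible ideal. Hence $\cQ=(\Lambda^r_\cB\cM)/\text{torsion}$ is a vector bundle of rank $n$ on $\widetilde Z$, and
$$\det\cQ=\det\cM\otimes(\det\cB)^{1-r}(-\Xi).$$
We have $\sigma^*\cQ=\pi_*\cI$, where $\cI=(\Lambda^r\cE)/\text{torsion}$. Since $\deg\pi_*\cE=r\deg\cB$, this gives
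$$\chi(\cI)=\chi(\cO_C)-\sigma\cdot\Xi.$$

Because $\pi$ is Gorenstein, $\cR=\mathcal{H}om_\cB(\cQ,\cB)$ is a vector bundle whose formation commutes with base change. The form $\tau$ is a section of $\sigma^*\cR=\pi_*\cI^\vee$. So $(\sigma,\tau)$ is a section of the total space of $\cR$, modulo $H$. Over a general point of $X$ it lies in the open $H$-orbit, since $\tau$ is generically nondegenerate. We may therefore repeat the count above on this total space. By (\ref{dual}), the effect is to add $\chi(\cI^\vee)=1-g+\sigma\cdot\Xi$ to (\ref{count}). The dimension at $(\sigma,\tau)$ is thus at most
$$(g-1)(r^2-1)-\sigma\cdot(\Delta-\Xi).$$

If $\sigma$ meets $\Xi$, then $\sigma\cdot(\Delta-\Xi)\geq2$ by proposition \ref{disc}. If it does not, then $\chi(\cI)=\chi(\cO_C)$, so the injection $\tau:\cI\to\cO_C$ is an isomorphism. Locally there are then sections with $\tau(e_1\wedge\dots\wedge e_r)=1$. They span a free direct summand of rank $r$, which is all of $\cE$ since $\cE$ is torsion-free. This proves the theorem in type A.\qed

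\begin{example}\label{excess} Theorem \ref{codim} fails for $\SL(4)$ when the multiplicity is large. Let $x$ be a nonzero section of $\cO_X(1)$, and let $C$ be the union of $n\geq2$ distinct curves $y=a_ix^2$, $0\leq i<n$, in the total space of $\cO_X(2)$. Then $g-1=n(n-2)$.

Consider vector bundles $\cV=F^0\supset\dots\supset F^n=0$ on $X$ whose graded pieces are bundles of rank $4$ and degrees $-2(n-1)-4i$. Give them a filtered map $y:\cV\to\cV(2)$ which acts by $a_ix^2$ on the $i$-th piece, and which sends $F^i$ into $F^{i+2}$ at $x=0$. Such objects exist, for instance split ones. They define torsion-free sheaves $\cE$ on $C$ with $\chi(\cE)=4\chi(\cO_C)$ which are not locally free, and $\cE$ determines the flag. The condition at $x=0$ consists of $16(n-1)$ equations. So by Riemann--Roch these sheaves form a stack of dimension at least
$$48\binom n2-16\binom{n+1}2-16(n-1)=16(g-1)-16(n-1).$$

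The bundle $\sum x^{-i}F^i$ contains $\cV$ and is stable under $y/x^2$. It is therefore a bundle on $\widetilde C$, of degree $-2(n-1)$ on each component. Its determinant is isomorphic to the conductor of $C$, which gives an $n$-dimensional family of forms $\tau$ on $\cE$. The total dimension exceeds $15(g-1)=\dim\Bun_G(C)$ when $n\geq17$.\end{example}

\section{An affine parameter space}\label{git}

We now encode $G$-bundles by multilinear forms on a fixed vector space. This follows the usual treatment of singular $G$-bundles as decorated sheaves (\cite{schmitt}, \cite{glss}, \cite{mcs}), where instability flags are also used to exclude degenerate limits. Working on $\PP^1$ shortens the argument, since there a vector bundle which is generically generated by its sections is a sum of line bundles of nonnegative degree.

\subsection{Forms associated to a $G$-bundle}

Let $\cC\to T$ be as in theorem \ref{family}. Its assertions are \'etale local on $T$. So we may assume that $T$ is affine and irreducible, and that there is a finite flat map $\pi:\cC\to X\times T$ of degree $n$.

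Every reduced curve has a line bundle without cohomology: start from one with $H^1=0$, and subtract general smooth points until $H^0=0$. We may therefore also assume that there is a line bundle $\kappa$ on $\cC$, defined by an integral combination of sections of the smooth locus, with $\pi_*\kappa\cong\cO^n$.

For a singular $G$-bundle put $\cV=\pi_*(\cE\otimes\kappa)$. It has rank $N=rn$ and degree zero. For a $G$-bundle, the isomorphism $\det\cV\cong\mathrm{Nm}(\det\cE)\otimes(\det\pi_*\kappa)^r$ gives a volume form $\varphi_0:\Lambda^N\cV\to\cO$. Where $\pi$ is \'etale, we can split it by an \'etale cover and trivialize $\kappa$. Then $\cV=\bigoplus_{i=1}^n\cE_i$, with forms $\tau_i$ on the summands, and
\begin{equation}\label{volume}\varphi_0=u\cdot\tau_1^{r/k}\wedge\dots\wedge\tau_n^{r/k}\end{equation}
for a unit $u$ which does not depend on the bundle.

Choose $c\geq0$, finitely many sections $b$ generating $(\pi_*\cO_\cC)(c)$, and an embedding of $\pi_*(\kappa^k)$ as a subbundle of a sum of copies of $\cO(c)$. Consider $\varphi_0$, the forms $\varphi_0(bv_1,v_2,\dots,v_N)$, and the components of $\tau:\cV^{\otimes k}\to\pi_*(\kappa^k)$. Together they make a finite list $\varphi$ of forms
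$$\varphi_j:\cV^{\otimes k_j}\to\cO(c_j),\qquad1\leq k_j\leq N,\quad0\leq c_j\leq c.$$
The pair $(\cV,\varphi)$ determines the $G$-bundle.

\subsection{The varieties $\bY$ and $\bM$}

Fix $m>0$ and a vector space $W$ of dimension $N(m+1)$. Let $\Bun^m\subset\Bun_G(\cC/T)$ be the open substack where $\cV(m)$ is globally generated on the fibers. Let $\bY\to\Bun^m$ be the $\GL(W)$-torsor of isomorphisms $W\cong H^0(\cV(m))$. It is smooth and irreducible. It is also quasi-affine and of finite type over a Quot scheme, so it is a variety. Evaluating the forms on $W$ gives an equivariant map
$$\bY\to T\times\WW,\qquad\WW=\bigoplus_j\Hom\big(W^{\otimes k_j},H^0(X,\cO(c_j+k_jm))\big).$$
This map is injective, because $\varphi_0$ gives the Pl\"ucker coordinates of the quotient $W\otimes\cO\to\cV(m)$.

Let $\bM$ be the normalization of the closure of the image. It is affine, and by Zariski's main theorem it contains $\bY$ as an open subset. Let $\bM^{ss}$ be the preimage of the $\SL(W)$-semistable locus of $\WW$.

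The scalars in $\GL(W)$ grade $\CC[\WW]^{\SL(W)}$. We normalize this grading so that, for any basis of $W$, every monomial of an invariant of degree $\ell$ involves each basis vector exactly $\ell$ times.

\begin{lemma}\label{nonempty} The trivial bundle defines points of $\bM^{ss}$.\end{lemma}
\begin{proof} Here $\cV=\cO^N$, and $W=\CC^N\otimes H^0(\cO(m))$ is an irreducible representation of $\SL(N)\times\SL(2)$. This group changes $\varphi_0$ only by automorphisms of $H^0(\cO(Nm))$, which commute with $\SL(W)$. If $\varphi_0$ were unstable, the group would normalize the proper parabolic subgroup of $\SL(W)$ given by theorem \ref{kempf}. This contradicts irreducibility.\end{proof}

\subsection{Semistable points}

\begin{proposition}\label{ss} Let $m$ be sufficiently large, and let $w\in\bM^{ss}$ be a closed point over $t\in T$. Then the image of $w$ in $\WW$ comes from a singular $G$-bundle $(\cE,\tau)$ on $C_t$ and an isomorphism $W\cong H^0(\cV(m))$, with $\varphi_0$ given by (\ref{volume}). If $\cE$ is locally free, then $w\in\bY$.\end{proposition}

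\begin{proof} Choose an arc $\Spec\CC[[s]]\to\bM$ through $w$ whose generic point lies in $\bY$. Extend the generic bundle $\cV(m)$ to $\PP^1_{\CC[[s]]}$ by taking the double dual of the sheaf generated by $W$. The extension is a vector bundle, generated by $W$ outside finitely many closed points. The values of the $\varphi_j$ on $W$ have no poles, so the $\varphi_j$ extend.

From now on $(\cV,\varphi)$ denotes the special fiber. The bundle $\cV$ has degree zero, the map $W\to H^0(\cV(m))$ generates generically, and the values of $\varphi$ on $W$ give the image of $w$. In particular $\varphi\neq0$. We first show that $\varphi_0\neq0$, so suppose that $\varphi_0=0$.

\emph{Step 1: an instability flag in $\cV$.} Put $\TT=\bigoplus_j((\CC^N)^*)^{\otimes k_j}$. Let $I$ be a nonconstant $\SL(N)$-invariant on $\TT$ which is homogeneous for the scalars in $\GL(N)$. All $G$-bundles are isomorphic \'etale locally over $X\times T$. So, after trivializing $\cO(1)$ over $\mathbb A^1$, they satisfy a common identity $I(\varphi)=u_I\varphi_0^q$, where $q>0$ and $u_I$ is a regular function on $\mathbb A^1\times T$. This identity passes to the special fiber. Hence $\varphi$ is unstable at the generic point of $X$.

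Theorem \ref{kempf} now gives subbundles $0=\cV_0\subset\cV_1\subset\dots\subset\cV_e=\cV$, with quotients $\gr_i$, and integers $\gamma_1<\dots<\gamma_e$ and $\mu>0$. They satisfy $\sum\gamma_i\rk\gr_i=0$, and
\begin{equation}\label{vanish}\varphi_j(\cV_{i_1},\dots,\cV_{i_{k_j}})=0\quad\text{whenever}\quad\gamma_{i_1}+\dots+\gamma_{i_{k_j}}<\mu.\end{equation}
The components of weight $\mu$ descend to the $\gr_i$.

We may take the semi-invariant $J$ of theorem \ref{kempf} to be homogeneous in each $\varphi_j$ separately, say of total degree $q$. Applied to these components, it gives a nonzero map
$$\bigotimes_i(\det\gr_i)^{\alpha\gamma_i+\beta}\to\cO(c'),\qquad c'\leq qc,$$
for some rational numbers $\alpha,\beta$. Comparing $\gamma$-weights gives $\alpha\|\gamma\|^2=q\mu$, where $\|\gamma\|^2=\sum\gamma_i^2\rk\gr_i$. Since $\deg\cV=0$, we conclude that
\begin{equation}\label{degree}\sum_i\gamma_i\deg\gr_i\leq c\|\gamma\|^2/\mu.\end{equation}
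The right side is bounded independently of $w$ and $m$. We take $m$ larger than this bound.

\emph{Step 2: the flag destabilizes $w$.} Let $W_i$ be the kernel of $W\to H^0((\cV/\cV_i)(m))$ for $i\geq1$, and put $W_0=0$. The bundle $(\cV/\cV_i)(m)$ is generically generated, so it has no $H^1$. Hence $\dim W_i\geq\chi(\cV_i(m))$, with equality for $i=e$.

Choose a basis of $W$ adapted to the $W_i$, and give the weight $\gamma_i-\mu/N$ to the vectors that belong to $W_i/W_{i-1}$. By (\ref{vanish}) and $k_j\leq N$, every coordinate of $\WW$ which is nonzero at $w$ has weight $\geq0$. On the other hand, summation by parts shows that the sum of the weights of all basis vectors is at most
$$\sum_i\gamma_i\chi(\gr_i(m))-\mu(m+1)=\sum_i\gamma_i\deg\gr_i-\mu(m+1),$$
which is negative by (\ref{degree}). So each monomial in an invariant of positive degree has negative weight, and vanishes at $w$. This contradicts semistability.

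\emph{Step 3: the limit is a singular $G$-bundle.} We have shown that $\varphi_0\neq0$. As $\deg\cV=0$, the form $\varphi_0$ vanishes nowhere. The regularity of the other $\varphi_j$ then says that the action of $\pi_*\cO_\cC$ and the form $\tau$ extend over $\CC[[s]]$. We obtain a flat family of torsion-free sheaves with forms.

At the generic point of the special fiber $\pi$ is \'etale. So the limit has rank $r$ on each component, and (\ref{volume}) continues to hold. It shows that $\tau$ is generically nondegenerate. The limit is therefore a singular $G$-bundle.

If a nonzero vector of $W$ mapped to zero in $H^0(\cV(m))$, all invariants of positive degree would vanish at $w$. So $W\to H^0(\cV(m))$ is injective. It is an isomorphism because $\cV(m)$ is globally generated and thus has $h^0=N(m+1)$. Finally, if $\cE$ is locally free, the family defines an arc in $\bY$. This is the original arc, since $\bM$ is separated.\end{proof}

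\section{Proof of theorems \ref{main} and \ref{family}}\label{proofs}

Theorem \ref{main} is the case of theorem \ref{family} in which $T$ is a point. We first treat the standard representation. Take $m$ so large that proposition \ref{ss} holds and that, by (\ref{big}), the complement of $\Bun^m$ has codimension at least two in every fiber over $T$.

The determinant of $\cE$ is trivial along each section of $\cC\to T$, and $\det\cV$ is trivial. So after shrinking $T$ we have $\cD\cong\det H^0(\cV(m))^*$ on $\Bun^m$. Hence
$$\cO(\bY)^{\SL(W)}=\bigoplus_{\ell\in\mathbb Z}H^0(\Bun^m,\cD^\ell)=\bigoplus_{\ell\in\mathbb Z}H^0(\Bun_G(\cC/T),\cD^\ell).$$
Put $R=\cO(\bM)^{\SL(W)}$. This is a normal, finitely generated domain, finite over $\cO(T)\otimes\CC[\WW]^{\SL(W)}$. In particular it has no elements of negative degree, so $R\subseteq\cA(T)$. We claim that $R=\cA(T)$.

By proposition \ref{ss}, the image in $\WW$ of the fiber of $\bM^{ss}\setminus\bY$ over $t$ is swept out by singular $G$-bundles which are not locally free, together with isomorphisms $W\cong H^0(\cV(m))$. By theorem \ref{codim} these depend on at most
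$$\dim\Bun_G(C_t)-2+\dim\GL(W)=\dim\bY_t-2$$
parameters. Since $\bM\to T\times\WW$ is finite, $\bM^{ss}\setminus\bY$ has codimension at least two in $\bM$.

A homogeneous element $f\in\cA(T)$ therefore extends over the normal variety $\bM^{ss}$. So $f\in R[1/b]$ for every nonzero homogeneous $b\in R$ of positive degree. As $R$ is finitely generated, $fR_{\geq j}\subseteq R_{\geq j}$ for large $j$. The ideal $R_{\geq j}$ is nonzero by lemma \ref{nonempty}. Thus $f$ is integral over $R$, and so $f\in R$. This proves the claim, and with it finite generation.

The same argument for the single curve $C_t$, with the same $m$, shows that $A(C_t)$ is finite over $\CC[\WW]^{\SL(W)}$, and hence over $R$. So $\Proj A(C_t)\to(\Proj R)_t$ is finite. Every component of $\bM_t$ has dimension at least $\dim\bY_t$, so $\bY_t\cap\bM^{ss}$ is dense in $\bM^{ss}_t$. Since $\bM_t^{ss}$ maps onto $(\Proj R)_t$, the finite map has dense image and is surjective.

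For a single curve, lemma \ref{basic} extends the result to all $V$. In a family, the line bundles attached to two representations have positive powers which are isomorphic on every fiber over $T$. These fibers are integral, so the two powers differ by a line bundle from $T$. The same Veronese argument then applies locally on $T$.\qed

\section{Failure in embedding dimension three}\label{space}

In this section we prove theorem \ref{counter}. We restrict sections to a three-dimensional family of bundles, and find a weighted degree whose ratio to $\ell$ has a supremum that is not attained.

\subsection{Nine points on a second cubic}

Let $p\in C$ be the given singular point. Its completed local ring is
$$\widehat\cO=\CC\oplus W_1t\oplus W_2t^2\oplus t^3\CC^9[[t]]\ \subset\ \CC^9[[t]],$$
where $W_j\subset\CC^9$ consists of the values of forms of degree $j$ at fixed lifts of the $c_i$. The cubic forms already give all of $\CC^9$, because the degree zero line bundle $\eta=\cO_E(3)(-\sum c_i)$ is nontrivial.

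Put $U=\CC^9/W_2$, and let $u_1,\dots,u_9\in U$ be the images of the standard basis. The line bundle $\lambda=\cO_E(-2)(\sum c_i)$ has degree three, and
$$U=H^1(E,\lambda^{-1})=H^0(E,\lambda)^*.$$
Under this identification $u_i$ is evaluation at $c_i$. So the $[u_i]$ are distinct points of the smooth cubic $E'\subset\PP(U)$ obtained by embedding $E$ with $\lambda$. Moreover $\cO_{E'}(3)(-\sum[u_i])=\eta^{-2}$ has infinite order.

For a nonzero polynomial $\phi$ on $U$ with homogeneous parts $\phi_j$, define
$$w(\phi)=\max_{\phi_j\neq0}\,(j-\ord_{E'}\phi_j),$$
and put $w(0)=-\infty$. Then $w(\phi\psi)\leq w(\phi)+w(\psi)$ and $w(\phi+\psi)\leq\max(w(\phi),w(\psi))$.

\begin{lemma}\label{strict} Let $b>0$. If $\phi$ has degree at most $b$ on every line parallel to one of the $u_i$, then $w(\phi)<3b/2$.\end{lemma}
\begin{proof} The hypothesis says that each $\phi_j$ has multiplicity at least $j-b$ at the $[u_i]$. Let $a=\ord_{E'}\phi_j$. Dividing out the equation of $E'$ leaves a form of degree $j-3a$, nonzero on $E'$, with multiplicity at least $j-b-a$ at these points. If $j-b-a\leq0$, then $j-a\leq b$. Otherwise, restricting to $E'$ gives $3(j-3a)>9(j-b-a)$, where equality is excluded because $\eta$ has infinite order. This says that $j<3b/2$.\end{proof}

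Fix $z_0\in\CC^9$ whose class in $U$ is not a multiple of any $u_i$.

\begin{lemma}\label{matrix} For each $m\geq1$ there are vector spaces $P,Q$ of dimension $3m+1$ and a linear map $\Phi:U\to\Hom(P,Q)$ such that each $\Phi(u_i)$ has rank $2m+1$, and $\det\Phi$ vanishes neither at $z_0$ nor identically on $E'$.\end{lemma}
\begin{proof} Blow up the nine points $[u_i]$, and let $h$ be the pullback of the class of a line. The class $h+mE'$ has degree three on the strict transform of $E'$, which we again call $E'$. By induction on $m$, it has no $H^1$ and its sections restrict onto all sections over $E'$. It is therefore base point free.

Take a general smooth member, and a line bundle without cohomology on it. The pushforward of this line bundle to $\PP(U)$ is a pure one-dimensional sheaf without cohomology. So it is the cokernel of a square matrix $\Phi$ of linear forms, whose determinant is the equation of the image curve (\cite{beauville}, section 1). That curve has degree $3m+1$, misses $[z_0]$, and does not contain $E'$. The corank of $\Phi(u_i)$ is the intersection number of $h+mE'$ with the exceptional curve over $[u_i]$, which is $m$.\end{proof}

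\subsection{An upper bound for all sections}

Let $\SL(2)\subseteq G$ be the subgroup attached to the highest root, with root vectors $e,f$. Since $G$ is not of type $E_8$, it has a dominant weight of level one. By lemma \ref{basic} we may take $V$ to be the corresponding irreducible representation. Its restriction to $\SL(2)$ is the sum of a trivial module and $d>0$ copies of $\CC^2$.

For $z\in\CC^9$, let $\cE_z$ be the bundle which is trivial away from $p$ and has completed stalk
$$g_z(V\otimes\widehat\cO),\qquad g_z=\exp(zt^2e)\exp(z_0t^2f).$$
The two factors of $g_z$ commute modulo $t^4$, so this family of $G$-bundles is pulled back from $U$. After trivializing $\cD$ over $U$, we get a ring homomorphism $A(C)\to\CC[U]$, which we write as $s\mapsto\bar s$.

\begin{lemma}\label{upper} If $s$ has degree $\ell$, then $\bar s$ has degree at most $d\ell$ on every line parallel to $u_i$.\end{lemma}
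\begin{proof} Let $\fc\subset\cO_C$ be the ideal which is trivial away from $p$ and has completed stalk $t^3\CC^9[[t]]$. It acts on $\cE_0$ by $\xi\mapsto\exp(\xi e)$. Twisting by $\fc$-torsors gives a family of $G$-bundles over the vector space $H^1(C,\fc)$. The family $\cE_z$ is its pullback along the linear map $z\mapsto[zt^2]$. Regard $s$ as a polynomial on $H^1(C,\fc)$.

For a smooth point $q$ with local coordinate $x$, let $\delta_q\in H^1(C,\fc)$ be the class of the principal part $1/x$. Moving along a line parallel to $\delta_q$ changes the stalk at $q$ by $\exp(ae/x)$, with $a\in\CC$. For the representation $\CC^2$, with basis $v_1,v_2$, the resulting lattices lie in the pencil between $\langle v_1,xv_2\rangle$ and $\langle v_1/x,v_2\rangle$. So the line extends to a $\PP^1$ of $\SL(2)$-bundles on which $\cD(\CC^2)$ has degree one and $\cD(V)$ has degree $d$. Thus $\partial_{\delta_q}^{\,d\ell+1}s=0$.

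The dual of $H^1(C,\fc)$ consists of differentials with poles of order at most three on the branches at $p$, and $\delta_q$ is evaluation at $q$. Let $q$ tend to $p$ along the $i$-th branch. Suitable multiples of $\delta_q$ then tend to the functional that takes the coefficient of $t^{-3}dt$ on this branch. This functional is the class $[zt^2]$, for $z$ the $i$-th basis vector of $\CC^9$. The equation $\partial^{\,d\ell+1}s=0$ passes to the limit.\end{proof}

\subsection{Sections approaching the bound}

\begin{lemma}\label{sections} For each $m\geq1$ there is a section $s$ of degree $2m+1$ with $w(\bar s)=d(3m+1)$.\end{lemma}
\begin{proof} Take $\Phi$ as in lemma \ref{matrix}. Let $L_i$ be the image of $\Phi(u_i)$, and regard $L=\bigoplus L_i$ as a $\CC^9$-module. The natural maps $\iota:P\to L$ and $\rho:L\to Q$ satisfy $\rho z\iota=\Phi(z)$ for $z\in\CC^9$. Since $\det\Phi\neq0$, the map $\iota$ is injective and $\rho$ is surjective. Define subspaces of $L[[t]]$ by
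$$\widehat F^-=W_1\iota(P)t\oplus(\ker\rho)t^2\oplus t^3L[[t]],\qquad\widehat F'=\widehat F^-+Lt^2,\qquad\widehat F^+=\iota(P)\oplus\widehat F'.$$
We have $W_1W_1=W_2$ and $\Phi(W_2)=0$. So all three are $\widehat\cO$-modules, and the maximal ideal kills $\widehat F^+/\widehat F^-=P\oplus Q$.

Extend them to torsion-free sheaves $F^-\subset F'\subset F^+$ of rank $2m+1$ on $C$ which agree away from $p$. By modifications at smooth points we can arrange that $F'$ has no cohomology: first twist until $H^1=0$, and then impose one linear condition at a time until $H^0=0$. Then $H^0(F^-)=0$, and the connecting map $P\oplus Q\to H^1(F^-)$ identifies $Q$ with $H^1(F^-)$. Choose a complement to $Q$ on which the connecting map is an isomorphism. Identify this complement with $P$ by projection, and call the isomorphism $\Psi:P\to Q$. Let $F\subset F^+$ be the preimage of the complement. Then $\chi(F)=0$, and we put $s=\theta_F$.

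The element $g_z$ preserves $V\otimes\widehat F^\pm$. It acts on $V\otimes(P\oplus Q)$ by the shear $e\otimes\Phi(z)+f\otimes\Phi(z_0)$ from $V\otimes P$ to $V\otimes Q$. Hence the cohomology of $\cE_z\otimes F$ is computed by
$$1\otimes\Psi+e\otimes\Phi(z)+f\otimes\Phi(z_0):V\otimes P\to V\otimes Q.$$
Up to a nonzero constant, therefore,
$$\bar s(z)=\det\begin{pmatrix}\Psi&\Phi(z)\\ \Phi(z_0)&\Psi\end{pmatrix}^{d}.$$
The homogeneous part of highest degree is $\pm(\det\Phi(z)\det\Phi(z_0))^d$. It has degree $d(3m+1)$ and does not vanish identically on $E'$.\end{proof}

\begin{proof}[Proof of theorem \ref{counter}] By lemma \ref{upper}, sections of degree zero restrict to constants. By lemmas \ref{strict} and \ref{upper}, a section of degree $\ell>0$ satisfies $w(\bar s)<\frac32d\ell$. If $A(C)$ had finitely many homogeneous generators, there would be a constant $c<\frac32$ such that $w(\bar s)\leq cd\ell$ for all sections of all degrees $\ell$. This contradicts lemma \ref{sections}, since $(3m+1)/(2m+1)$ tends to $\frac32$.\end{proof}

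\begin{thebibliography}{99}
\bibitem{aik} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of the compactified Jacobian,} Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.
\bibitem{beauville} A. Beauville, \emph{Determinantal hypersurfaces,} Michigan Math. J. \textbf{48} (2000), 39--64.
\bibitem{bnr} A. Beauville, M. S. Narasimhan, S. Ramanan, \emph{Spectral curves and the generalised theta divisor,} J. Reine Angew. Math. \textbf{398} (1989), 169--179.
\bibitem{bf} P. Belkale, N. Fakhruddin, \emph{Triviality properties of principal bundles on singular curves,} Algebr. Geom. \textbf{6} (2019), 234--259.
\bibitem{bg} P. Belkale, A. Gibney, \emph{On finite generation of the section ring of the determinant of cohomology line bundle,} Trans. Amer. Math. Soc. \textbf{371} (2019), 7199--7242; arXiv:1606.08726.
\bibitem{emy} L. Ein, M. Musta\c{t}\u{a}, T. Yasuda, \emph{Jet schemes, log discrepancies and inversion of adjunction,} Invent. Math. \textbf{153} (2003), 519--535.
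\bibitem{faltings} G. Faltings, \emph{Moduli-stacks for bundles on semistable curves,} Math. Ann. \textbf{304} (1996), 489--515.
\bibitem{glss} T. L. G\'omez, A. Langer, A. H. W. Schmitt, I. Sols, \emph{Moduli spaces for principal bundles in arbitrary characteristic,} Adv. Math. \textbf{219} (2008), 1177--1245.
\bibitem{kempf} G. Kempf, \emph{Instability in invariant theory,} Ann. of Math. \textbf{108} (1978), 299--316.
\bibitem{kollar} J. Koll\'ar, \emph{Singularities of the Minimal Model Program,} Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.
\bibitem{kr} B. Kostant, S. Rallis, \emph{Orbits and representations associated with symmetric spaces,} Amer. J. Math. \textbf{93} (1971), 753--809.
\bibitem{knr} S. Kumar, M. S. Narasimhan, A. Ramanathan, \emph{Infinite Grassmannians and moduli spaces of $G$-bundles,} Math. Ann. \textbf{300} (1994), 41--75.
\bibitem{ls} Y. Laszlo, C. Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections,} Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 499--525.
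\bibitem{my} H.-B. Moon, S.-B. Yoo, \emph{Finite generation of the algebra of type A conformal blocks via birational geometry II: higher genus,} Proc. Lond. Math. Soc. (3) \textbf{120} (2020), 242--264.
\bibitem{mcs} A. L. Mu\~noz-Casta\~neda, A. H. W. Schmitt, \emph{Singular principal bundles on reducible nodal curves,} arXiv:1911.01578.
\bibitem{nagata} M. Nagata, \emph{On the 14-th problem of Hilbert,} Amer. J. Math. \textbf{81} (1959), 766--772.
\bibitem{ohta} T. Ohta, \emph{The singularities of the closures of nilpotent orbits in certain symmetric pairs,} T\^ohoku Math. J. \textbf{38} (1986), 441--468.
\bibitem{rr} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag,} T\^ohoku Math. J. \textbf{36} (1984), 269--291.
\bibitem{rego} C. J. Rego, \emph{The compactified Jacobian,} Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 211--223.
\bibitem{schmitt} A. H. W. Schmitt, \emph{Singular principal $G$-bundles on nodal curves,} J. Eur. Math. Soc. \textbf{7} (2005), 215--251.
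\bibitem{wilson} A. Wilson, \emph{Compactifications of moduli of $G$-bundles and conformal blocks,} arXiv:2104.07549.
\bibitem{zariski} O. Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface,} Ann. of Math. \textbf{76} (1962), 560--615.
\bibitem{zz} Y. Zhang, M. Zhou, \emph{Moduli spaces and the algebra of conformal blocks,} arXiv:2603.17517.
\end{thebibliography}

\end{document}
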